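\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hd}{\mathbb H^d}
\newcommand{\grad}{\nabla_{\mathbb H}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[A short proof of the resolvent estimates for the sublaplacian]
{A short proof of the uniform resolvent estimates for the Heisenberg sublaplacian}
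\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fanelli, Mizutani, Roncal and Schiavone used the method of weakly conjugate
operators to prove uniform weighted resolvent estimates for the sublaplacian on
the Heisenberg group and for its pure and conformal fractional powers. We give a
short proof with no differential inequality. We compare the resolvent of a
homogeneous operator with the resolvent of its logarithm, and use that its
imaginary powers translate the spectrum of the generator of dilations. Each
estimate is then reduced to two elementary inequalities for the weight. The proof
works in every dimension and costs fewer angular derivatives. In particular, it
gives the Kato--Yajima estimate with the Garofalo--Lanconelli weight, with no
symmetry assumption and no loss.
\end{abstract}

\maketitle

\section{Introduction}

A weighted bound for the resolvent which is uniform up to the spectrum controls
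both the Schr\"odinger flow and the effect of small perturbations \cite{Kato66}.
The Euclidean model is the estimate of Kato and Yajima \cite{KY},
\begin{equation}\label{eq:KY}
\sup_{\sigma\in\C\setminus\R}
\big\||x|^{-1}(-\Delta-\sigma)^{-1}|x|^{-1}\big\|_{L^2(\R^d)\to L^2(\R^d)}<\infty,
\qquad d\ge3 .
\end{equation}

On the Heisenberg group $\Hd$, the Schr\"odinger equation for the sublaplacian
$\cL$ has travelling wave solutions and does not disperse \cite{BGX}.
Nevertheless, Fanelli, Mizutani, Roncal and Schiavone \cite{FMRS} obtained four
families of estimates of the type \eqref{eq:KY} for $\cH=\cL^s$ and for the
conformal power $\cH=\cL_s$. Their proof modifies the generator $A$ of dilations,
regularizes the resolvent and the weights, computes first and second commutators,
and integrates a nonlinear differential inequality. The weights are then compared
with the modified generators, case by case, through the three lines theorem.

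This note gives a more direct proof, based on two observations. First,
$\cH(\cH-\sigma)^{-1}$ differs from $(\log\cH-\log\sigma)^{-1}$ by a uniformly
bounded operator. The latter is an integral of the unitary operators
$\cH^{i\xi}$, which translate the spectrum of $A$, so it can be estimated by
orthogonality alone. Second, only the energies $\cH\approx|\sigma|$ are singular.
There, functions of $\cL$ behave like constants, and it suffices to divide $A$ by
a suitable \emph{number}. One abstract statement, Theorem~\ref{thm:abstract}, then
covers all four families. Apart from the spectral theorem, the proof quotes only
the Heinz--Kato inequality and the Hardy inequality of Garofalo and Lanconelli.

\section{Main results}

Let $d\ge1$. We write the points of $\Hd=\R^{2d+1}$ as $(z,t)$ with
$z=(x,y)\in\R^d\times\R^d$, and put $z^\perp=(y,-x)$,
\[
T=\partial_t,\qquad
\grad=(X_1,\dots,X_d,Y_1,\dots,Y_d)=\partial_z+2z^\perp T,\qquad
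N=z^\perp\cdot\partial_z .
\]
Then $[X_j,Y_j]=-4T$. The sublaplacian
$\cL=-\grad\cdot\grad=-(\partial_z^2+4NT+4|z|^2T^2)$ is non-negative, injective
and self-adjoint on $L^2=L^2(\Hd)$, and the Schwartz class $\cS$ is a core for it.
The unitary dilations $e^{i\tau A}f(z,t)=e^{(d+1)\tau}f(e^\tau z,e^{2\tau}t)$
satisfy
\begin{equation}\label{eq:A}
iA=z\cdot\grad+2tT+d+1,\qquad e^{-i\tau A}\cL e^{i\tau A}=e^{2\tau}\cL .
\end{equation}
With $\rho=(|z|^4+t^2)^{1/4}$ and $\jap{a}=(1+|a|^2)^{1/2}$, the weights of
\cite{FMRS} are
\[
w_1=\frac{|z|}{\jap z\jap\rho^2},\qquad
w_2=\frac1{(1+|z|^2+t^2)^{1/2}},\qquad
w_3=\frac{|z|}{\jap\rho^2},\qquad
w_4=\frac{|z|}{\rho^2}.
\]
The rotations $e^{\theta N}$ form a $2\pi$-periodic unitary group which commutes
with $\cL$, $A$ and the $w_j$. These operators are therefore reduced by the
decomposition $L^2=\bigoplus_{n\in\Z}L^2_n$, where $L^2_n=\Ker(N-in)$. On $L^2_n$
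we have $\jap N=\jap n$.

Fix $s>0$. As in \cite{FMRS}, we allow any self-adjoint operator $\cH\ge0$ such
that
\begin{itemize}
\item[(H1)] $e^{-i\tau A}\cH e^{i\tau A}=e^{2s\tau}\cH$ for all $\tau\in\R$;
\item[(H2)] $C_1\cL^s\le\cH\le C_2\cL^s$ as quadratic forms, for some $C_1,C_2>0$;
\item[(H3)] the resolvents of $\cH$ and $\cL$ commute.
\end{itemize}
This includes $\cL^s$ for $s>0$ and $\cL_s$ for $0<s<d+1$; see
Appendix~\ref{app}.

\begin{theorem}[Resolvent estimates]\label{thm:main}
Let $d\ge1$, $s>0$, $1/2<\mu\le1$, and assume \textup{(H1)--(H3)}. Let $G$ be one
of the operators
\begin{itemize}
\item[(i)] $G=w_1^\mu\,\cL^{(s-\mu)/2}\jap\cL^{(\mu-1)/2}$;
\item[(ii)] $G=w_2^\mu\,\cL^{(s-\mu)/2}\jap\cL^{(\mu-1)/2}$;
\item[(iii)] $G=\jap N^{-\mu/2}w_3^\mu\,\cL^{s/2}\jap\cL^{-1/4}$;
\item[(iv)] $G=\jap N^{-\mu/2}w_4^\mu\,\cL^{(s-\mu)/2}$.
\end{itemize}
Then
\begin{equation}\label{eq:main}
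\sup_{\sigma\in\C\setminus\R}\|G(\cH-\sigma)^{-1}G^*\|_{L^2\to L^2}<\infty .
\end{equation}
\end{theorem}

The proof shows that $G$ extends to a bounded map from $H^s=D(\cL^{s/2})$ to
$L^2$. The product in \eqref{eq:main} is thus the composition
$L^2\to H^{-s}\to H^s\to L^2$.

\begin{remark}\label{rem:recover}
Theorem~\ref{thm:main} contains both main theorems of \cite{FMRS}. For
$1/2<s\le1$, the choice $\mu=s$ in (i) and (ii) gives
$G=w_j^s\jap\cL^{(s-1)/2}$. Multiplying (iii) and (iv) by the contraction
$\jap N^{-\mu/2}$ gives the other two operators of \cite[Theorem~2.1]{FMRS}, which
carry the factor $\jap N^{-\mu}$. The restriction $d\ge2$, imposed there in
(ii)--(iv), is not needed. Finally, if the resolvent of $\cH$ preserves $\Ker N$,
then the factors $\jap N^{-\mu/2}$ in \eqref{eq:main} act as the identity for data
in $\Ker N$. This is \cite[Theorem~2.4]{FMRS}.
\end{remark}

It is left open in \cite{FMRS} whether the angular factor can be dropped for
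general data. For rotation invariant operators, such as $\cL^s$ and $\cL_s$, our
argument gives the following at little extra cost.

\begin{theorem}[The rotation invariant case]\label{thm:rot}
Under the hypotheses of Theorem~\ref{thm:main}, suppose that $\cH$ commutes with
the rotations $e^{\theta N}$. Then \eqref{eq:main} holds for
\[
G=\jap N^{-1/4}w_3^\mu\,\cL^{s/2}\jap\cL^{-1/4}
\qquad\text{and}\qquad
G=\jap N^{-(1-\mu)/2}w_4^\mu\,\cL^{(s-\mu)/2}.
\]
In particular, $\sup_{\sigma\in\C\setminus\R}\|w_4(\cL-\sigma)^{-1}w_4\|<\infty$
for every $d\ge1$.
\end{theorem}

For $\cH=\cL$ the exponents $1/4$ and $(1-\mu)/2$ cannot be lowered; see
Remark~\ref{rem:sharp}.

\subsection{Smoothing effect}
By Kato's theory of smooth operators \cite{Kato66}, \eqref{eq:main} implies
\begin{equation}\label{eq:smooth}
\int_\R\|Ge^{-i\tau\cH}f\|^2\,d\tau\lesssim\|f\|^2 .
\end{equation}
We do not compute the constants. In particular, we do not reproduce the numerical
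bounds of \cite[Remark~2.7]{FMRS}, which fix the smallness thresholds in the
application to spectral stability given there.

\subsection{Known results}
The closest works are \cite{FMRS} and the earlier paper of M\u antoiu \cite{Man},
which gives a global resolvent estimate for abstract homogeneous operators and, on
stratified groups, smoothing estimates with a loss of derivatives. Both use
differential inequalities, in the manner of \cite{BM,Hos}. For radial solutions,
the last assertion of Theorem~\ref{thm:rot} was proved with multipliers in
\cite{FMRS0}.

We take from \cite{FMRS} the term-by-term use of the formula for $A$ in
\eqref{eq:A}. The number $R$ below is a scalar counterpart of the operators
$\jap\cL^{-\alpha/2}A\jap\cL^{-\alpha/2}$ introduced there. The Weyl relation
between $\log\cH$ and $A$ is classical. It underlies the use of the Mellin
transform in scattering theory \cite{Perry}; see also \cite{AM}. In view of it,
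Lemma~\ref{lem:weyl} is the familiar weighted resolvent bound for $-i\,d/dx$ on
the line. Reduction to this one-dimensional model is also the idea of the
comparison principle of Ruzhansky and Sugimoto \cite{RS}. The inequality
\eqref{eq:hardy} is known as well; see \cite{DFFP} for its history.

\subsection{Organization of the paper}
Section~\ref{sec:abstract} reduces \eqref{eq:main} to two inequalities for the
weight, and Section~\ref{sec:proof} verifies them. Appendix~\ref{app} checks
(H1)--(H3) for the fractional sublaplacians.

\subsection{Notation}
We write $\|\cdot\|$ for the norm of $L^2$ and for the operator norm. The
constants in $\lesssim$ depend only on $d,s,\mu,C_1,C_2$. We denote by $\cD$ the
dense space of functions whose spectral support with respect to $\cL$ is a compact
subset of $(0,\infty)$. Each operator $G$ is initially defined on $\cD$.

\section{An abstract uniform resolvent estimate}\label{sec:abstract}

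This section uses only (H1)--(H3) and the positivity, injectivity and homogeneity
of $\cL$. Its results therefore hold, with the same constants, on any closed
subspace that reduces $A$, $\cL$ and $\cH$.

By (H3), the pair $(\cL,\cH)$ has a joint spectral measure. Testing (H2) on joint
spectral subspaces shows that this measure is carried by
\[
\Sigma=\{(\lambda,h):\ \lambda>0,\ C_1\lambda^s\le h\le C_2\lambda^s\}.
\]
Hence $\log\cH$ is a self-adjoint operator and $B=\cL^s\cH^{-1}$ is bounded. Since
$\cL^s$ and $\cH$ have the same homogeneity, $B$ commutes with $e^{i\tau A}$, and
so with the bounded functions of $A$.

Let $\phi\in C_c^\infty(0,\infty)$ and $g\in D(A)$. Differentiating
$e^{i\tau A}\phi(\cL)g=\phi(e^{-2\tau}\cL)e^{i\tau A}g$ at $\tau=0$, we see that
$\phi(\cL)g\in D(A)$ and
\begin{equation}\label{eq:comm}
A\phi(\cL)g=\phi(\cL)Ag+2i\cL\phi'(\cL)g .
\end{equation}
In particular, $A$ maps $\cD\cap D(A)$ into $\cD$.

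\begin{theorem}\label{thm:abstract}
Let $m>0$ and $r\ge1$ be smooth functions on $(0,\infty)$ with
$|\lambda m'(\lambda)|\le m(\lambda)$ and $|\lambda r'(\lambda)|\le r(\lambda)$.
Let $W\ge0$ be self-adjoint with $\cD\subset D(W)$, and suppose that
\begin{equation}\label{eq:hyp}
\begin{aligned}
\|Wf\|&\le M\|m(\cL)f\|,&& f\in\cD,\\
\|WAf\|&\le M\|m(\cL)r(\cL)f\|,&& f\in\cD\cap D(A).
\end{aligned}
\end{equation}
Then, for $1/2<\mu\le1$, the operator $K=W^\mu m(\cL)^{-\mu}r(\cL)^{-1/2}$ extends
from $\cD$ to a bounded operator, and
\[
\sup_{\sigma\in\C\setminus\R}\|K\cL^s(\cH-\sigma)^{-1}K^*\|\lesssim M^{2\mu}.
\]
In other words, \eqref{eq:main} holds for $G=K\cL^{s/2}$.
\end{theorem}

We shall use the \emph{Heinz--Kato inequality} \cite[Theorem~1]{Kato61}: if
$P,Q\ge0$ are self-adjoint, $S$ is bounded, $SD(P)\subset D(Q)$ and
$\|QSu\|\le a\|Pu\|$ on $D(P)$, then, for $0<\mu\le1$, we have
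$SD(P^\mu)\subset D(Q^\mu)$ and
\begin{equation}\label{eq:HK}
\|Q^\mu Su\|\le a^\mu\|S\|^{1-\mu}\|P^\mu u\|,\qquad u\in D(P^\mu).
\end{equation}
The only other ingredient is the following lemma.

\begin{lemma}\label{lem:weyl}
For $\mu>1/2$, $R>0$ and $\omega\in\C\setminus\R$,
\[
\|\jap{A/R}^{-\mu}(\log\cH-\omega)^{-1}\jap{A/R}^{-\mu}\|\lesssim R .
\]
\end{lemma}

\begin{proof}
By (H1), $e^{-i\tau A}\cH^{i\xi}e^{i\tau A}=e^{2is\tau\xi}\cH^{i\xi}$ for real
$\tau,\xi$, which says that $\cH^{i\xi}A\cH^{-i\xi}=A+2s\xi$. Let
$P_j=\one_{[j,j+1)}(A/R)$ for $j\in\Z$. Then $P_k\cH^{i\xi}P_j=0$ unless
$|(j-k)R-2s\xi|<R$, and this condition confines $\xi$ to an interval of length
$R/s$. Since
$(\log\cH-\omega)^{-1}=\pm i\int_0^\infty e^{\pm i\xi\omega}\cH^{\mp i\xi}\,d\xi$
for $\pm\im\omega>0$, we get
\[
|\jap{(\log\cH-\omega)^{-1}u,v}|
\le\sum_{j,k}\int_\R|\jap{\cH^{i\xi}P_ju,P_kv}|\,d\xi
\le\frac Rs\sum_j\|P_ju\|\sum_k\|P_kv\| .
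\]
If $u=\jap{A/R}^{-\mu}f$, then
$\sum_j\|P_ju\|\lesssim\sum_j\jap j^{-\mu}\|P_jf\|\lesssim\|f\|$ by the
Cauchy--Schwarz inequality, because $2\mu>1$. The same applies to $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
Dividing $W$ by $M$, we may assume $M=1$. Since $\cD$ is a core for $m(\cL)$, the
first inequality in \eqref{eq:hyp} extends to $D(m(\cL))$. By \eqref{eq:HK} with
$S$ the identity, $\|W^\mu f\|\le\|m(\cL)^\mu f\|$. As $r\ge1$, this gives
$\|K\|\le1$.

\smallskip
\emph{Step 1: passing to the logarithm.}
Fix $\chi\in C_c^\infty(0,\infty)$ with $0\le\chi\le1$ and $\chi(\lambda)=1$
whenever $(2C_2)^{-1}\le\lambda^s\le2C_1^{-1}$. Given $\sigma\in\C\setminus\R$,
put
\[
E=|\sigma|^{1/s},\qquad \chi_E=\chi(\cL/E),\qquad
\omega=\log\sigma\quad(0<|\im\omega|<\pi).
\]
For $(\lambda,h)\in\Sigma$ let $\zeta=\log h-\omega$, so that
$h/(h-\sigma)=(1-e^{-\zeta})^{-1}$. The function $(1-e^{-\zeta})^{-1}-\zeta^{-1}$
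is bounded on the strip $|\im\zeta|\le\pi$: its only singularity there, at $0$, is
removable, and it has finite limits at both ends. Moreover, if
$\chi(\lambda/E)\ne1$, then $h/|\sigma|\notin[1/2,2]$, so $|\zeta|\ge\log2$. Thus
$h/(h-\sigma)-\chi(\lambda/E)^2\zeta^{-1}$ is bounded on $\Sigma$ by an absolute
constant. Multiplying by $\lambda^s/h$, we obtain
\begin{equation}\label{eq:log}
\|\cL^s(\cH-\sigma)^{-1}-\chi_EB(\log\cH-\omega)^{-1}\chi_E\|\lesssim1 .
\end{equation}

\smallskip
\emph{Step 2: the weight at energy $E$.}
Put $R=r(E)\ge1$ and $\beta=m(E)^{-\mu}R^{-1/2}$. Then $K\chi_E=W^\mu\phi(\cL)$,
where $\phi=\chi(\cdot/E)\,m^{-\mu}r^{-1/2}$. By the assumptions on $m$ and $r$,
these functions are comparable to $m(E)$ and $R$ on the support of $\phi$, and
$|\phi|+|\lambda\phi'|\lesssim\beta$. For $g\in D(A)$, \eqref{eq:comm} and
\eqref{eq:hyp} give
\[
\|W\phi(\cL)(A/R+i)g\|
\le\frac1R\|WA\phi(\cL)g\|+\frac2R\|W\cL\phi'(\cL)g\|+\|W\phi(\cL)g\|
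\lesssim m(E)\beta\,\|g\| .
\]
That is, $\|W\phi(\cL)u\|\lesssim m(E)\beta\,\|\jap{A/R}^{-1}u\|$ for every $u$.
Applying \eqref{eq:HK} with $Q=W$, $S=\phi(\cL)$ and $P=\jap{A/R}^{-1}$, we find
\[
\|K\chi_Eu\|\lesssim m(E)^\mu\beta\,\|\jap{A/R}^{-\mu}u\|
=R^{-1/2}\|\jap{A/R}^{-\mu}u\| .
\]
Hence $K\chi_E=R^{-1/2}V\jap{A/R}^{-\mu}$ for an operator $V$ with
$\|V\|\lesssim1$.

\smallskip
\emph{Step 3: conclusion.}
Since $B$ commutes with $\jap{A/R}^{-\mu}$,
\[
K\chi_EB(\log\cH-\omega)^{-1}\chi_EK^*
=R^{-1}VB\,\jap{A/R}^{-\mu}(\log\cH-\omega)^{-1}\jap{A/R}^{-\mu}\,V^* .
\]
By Lemma~\ref{lem:weyl}, the right-hand side has norm $\lesssim1$. Together with
\eqref{eq:log} and $\|K\|\le1$, this proves the theorem.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

It remains to check \eqref{eq:hyp}. Recall that $\|\grad f\|=\|\cL^{1/2}f\|$. We
quote the Hardy inequality of Garofalo and Lanconelli \cite[Corollary~2.1]{GL}:
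\begin{equation}\label{eq:GL}
\|w_4f\|\le d^{-1}\|\grad f\|,\qquad f\in H^1,\quad d\ge1 .
\end{equation}

\begin{lemma}\label{lem:elem}
For $f\in D(\cL)$,
\begin{gather}
\|\rho^{-1}f\|^2\le2\|\cL^{1/2}f\|^2,\label{eq:hardy}\\
4d\jap{|T|f,f}\le\|\cL^{1/2}f\|^2,\qquad 4d\|Tf\|\le\|\cL f\| .\label{eq:T}
\end{gather}
If in addition $f\in L^2_n$, then
\begin{equation}\label{eq:zT}
\|\partial_zf\|^2+4\||z|Tf\|^2\le(1+|n|)\|\cL^{1/2}f\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The projection onto $L^2_n$ is a weighted average of rotations, so it preserves
$\cS$. By density we may therefore assume $f\in\cS$ throughout.

We have
$\operatorname{div}_z(\rho^{-2}z)=2d\rho^{-2}-2|z|^4\rho^{-6}\ge2\rho^{-2}-2w_4^2$.
Multiply by $|f|^2$ and integrate by parts in $z$. Since
$z\cdot\partial_z=z\cdot\grad$, this gives
$\|\rho^{-1}f\|^2\le\|w_4f\|^2+\|w_4f\|\|\grad f\|$, and \eqref{eq:hardy} follows
from \eqref{eq:GL}.

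After a Fourier transform in $t$, the fields $X_j,Y_j$ become skew-symmetric
operators on $\cS(\R^{2d})$ with $[X_j,Y_j]=-4i\eta$. Writing $\cL_\eta$ for the
transform of $\cL$, we have, in $L^2(\R^{2d})$,
\[
4d|\eta|\|g\|^2\le2\sum_j\|X_jg\|\|Y_jg\|\le\jap{\cL_\eta g,g}.
\]
Hence also $4d|\eta|\|g\|\le\|\cL_\eta g\|$, and Plancherel's theorem yields
\eqref{eq:T}.

Finally,
$\|\grad f\|^2=\|\partial_zf\|^2+4\||z|Tf\|^2+4\re\jap{Nf,Tf}$. If $Nf=inf$, the
last term is at most $|n|\|\cL^{1/2}f\|^2$ in absolute value, by \eqref{eq:T}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All four weights satisfy $w_j\le\rho^{-1}$ and $|z|w_j\le1$. By \eqref{eq:hardy}
and the formula for $A$ in \eqref{eq:A}, for $f\in\cD$ and $f\in\cD\cap D(A)$
respectively,
\begin{equation}\label{eq:w}
\|w_jf\|\lesssim\|\cL^{1/2}f\|,\qquad
\|w_jAf\|\lesssim\|\cL^{1/2}f\|+\|w_jtTf\| .
\end{equation}
For $j=1,2$ we have $|t|w_j\le1$, and for $j=3,4$ we have $|t|w_j\le|z|$. So
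\eqref{eq:T} and \eqref{eq:zT} give
\begin{align}
\|w_jAf\|&\lesssim\|\cL^{1/2}\jap\cL^{1/2}f\|,&&j=1,2,\label{eq:w12}\\
\|w_jAf\|&\lesssim\jap n^{1/2}\|\cL^{1/2}f\|,&&j=3,4,\quad f\in L^2_n.
\label{eq:w34}
\end{align}
We apply Theorem~\ref{thm:abstract} with the following choices.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
\text{case}&W&m(\lambda)&r(\lambda)\\ \hline
\text{(i), (ii)}&w_1,\ w_2&\lambda^{1/2}\jap\lambda^{-1/2}&\jap\lambda\\
\text{(iii)}&\jap N^{-1/2}w_3&1&\jap\lambda^{1/2}\\
\text{(iv)}&\jap N^{-1/2}w_4&\lambda^{1/2}&1
\end{array}
\]
The first inequality in \eqref{eq:hyp} follows from \eqref{eq:w} and
$w_1,w_2,w_3\le1$. In the first row, apply \eqref{eq:w} to $\one_{(0,1]}(\cL)f$
and the bound $w_j\le1$ to $\one_{(1,\infty)}(\cL)f$. The second inequality in
\eqref{eq:hyp} is \eqref{eq:w12} in the first row. In the other two rows it
follows by dividing \eqref{eq:w34} by $\jap n^{1/2}$, squaring and summing over
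$n$. In each row, $W^\mu m(\cL)^{-\mu}r(\cL)^{-1/2}\cL^{s/2}$ is the operator $G$
of the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rot}]
Now $L^2_n$ also reduces $\cH$, so it suffices to prove \eqref{eq:main} on each
$L^2_n$, uniformly in $n$. For $f\in\cD\cap L^2_n$ we have
$|n|w_4|f|\le|z|^{-1}|Nf|\le|\partial_zf|$. By \eqref{eq:zT} when $n\ne0$, and by
\eqref{eq:GL} when $n=0$,
\[
\|w_4f\|\lesssim\jap n^{-1/2}\|\cL^{1/2}f\| .
\]
Together with $w_3\le1$ and \eqref{eq:w34}, this verifies \eqref{eq:hyp} on
$L^2_n$, with $M$ independent of $n$, for
\[
(W,m,r)=\big(w_3,\ 1,\ \jap n^{1/2}\jap\lambda^{1/2}\big)
\quad\text{and}\quad
(W,m,r)=\big(w_4,\ \jap n^{-1/2}\lambda^{1/2},\ \jap n\big).
\]
Theorem~\ref{thm:abstract} gives the two estimates.
\end{proof}

\begin{remark}[Optimality of the angular loss]\label{rem:sharp}
Let $\cH=\cL$ and suppose that \eqref{eq:main} holds for
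$G=\jap N^{-\gamma}w_j^\mu a(\cL)$. Here either $j=3$ and
$a(\lambda)=\lambda^{1/2}\jap\lambda^{-1/4}$, or $j=4$ and
$a(\lambda)=\lambda^{(1-\mu)/2}$. We test \eqref{eq:smooth} on a variant of the
travelling waves of \cite{BGX},
\[
f_n(z,t)=\int_n^{2n}e^{it\eta}(x_1+iy_1)^ne^{-\eta|z|^2}\,d\eta,\qquad n\ge1 .
\]
On the integrand, $N$ acts as $-in$ and $\cL$ as $4d\eta$. Hence
$u=a(\cL)f_n$ satisfies $e^{-i\tau\cL}u(z,t)=u(z,t-4d\tau)$, and
\[
\int_\R\|Ge^{-i\tau\cL}f_n\|^2d\tau
=\frac{\jap n^{-2\gamma}}{4d}\int_{\Hd}
\Big(\int_\R w_j(z,t')^{2\mu}dt'\Big)|u(z,t)|^2\,dz\,dt .
\]
For the probability measure proportional to $|x_1+iy_1|^{2n}e^{-2\eta|z|^2}dz$,
the variable $|z|^2$ has mean $(n+d)/(2\eta)$ and variance $(n+d)/(4\eta^2)$. By
Plancherel's theorem in $t$ and Chebyshev's inequality, for large $n$ at least
half of $\|u\|^2$ comes from the region $1/8\le|z|^2\le1$. There the inner
integral is bounded below. Since $\|u\|$ is comparable to $a(n)\|f_n\|$,
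\eqref{eq:smooth} forces $n^{-\gamma}a(n)$ to be bounded. Thus $\gamma\ge1/4$ for
$j=3$, and $\gamma\ge(1-\mu)/2$ for $j=4$.
\end{remark}

\appendix
\section{The fractional powers of the sublaplacian}\label{app}

The operator $\cL^s$ clearly satisfies (H1)--(H3) and commutes with the rotations.
For the conformal power, note that $\cL$ commutes with translations in $t$, so
$\cL$ and $|T|$ have a joint functional calculus. With our normalization of the
vector fields, the operator of \cite{BFM} is, for $0<s<d+1$,
\[
\cL_s=(8|T|)^s\,
\frac{\Gamma\big(\frac{\cL}{8|T|}+\frac{1+s}2\big)}
{\Gamma\big(\frac{\cL}{8|T|}+\frac{1-s}2\big)}
=\cL^s\,\psi\Big(\frac{\cL}{8|T|}\Big),\qquad
\psi(p)=\frac{\Gamma(p+\frac{1+s}2)}{p^s\,\Gamma(p+\frac{1-s}2)} .
\]
By \eqref{eq:T}, $\cL/(8|T|)\ge d/2$. On $[d/2,\infty)$ the function $\psi$ is
continuous and positive, because $s<d+1$, and it tends to $1$ at infinity by
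Stirling's formula. This gives (H2). The quotient $\cL/|T|$ commutes with the
dilations, with $\cL$ and with the rotations, which gives (H1), (H3) and rotation
invariance. The same argument applies with $2|T|$ in place of $8|T|$, which is how
the formula is written in \cite{FMRS}.

\end{document}
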